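# A short proof that weakly chaining string constraints are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Atig, Diep, Holík and Janků proved that satisfiability is decidable for weakly chaining string constraints, which combine word equations, transducers, regular languages and length constraints. We give a proof by one induction on the number of constraints, using two short lemmas. It needs no reduction to the chain-free case, no alignment of the two sides of a constraint, and no termination analysis of a rewriting procedure. Separately, we show that the original splitting procedure terminates in any order.

## 1. The theorem

We use the definitions of [1].

An *$n$-tape automaton* over a finite alphabet $\Sigma$ is a finite automaton with transition labels in $(\Sigma\cup\{\varepsilon\})^n$. It accepts the tuples obtained by concatenating the labels of an accepting run componentwise. The relations so accepted are called *rational*. A *transducer* is a 2-tape automaton. It is *length-preserving* if all its labels lie in $\Sigma^2$. Equality is an example.

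A *term* is a possibly empty concatenation of variables, which range over $\Sigma^*$. A *formula* is a Boolean combination of

- relational constraints $R(s,t)$, where $R$ is a transducer and the *sides* $s,t$ are terms;
- memberships $t\in L$, where $L$ is regular;
- linear inequalities between lengths of terms.

A transducer may occur negated only if it is length-preserving. Constants are expressed by fresh variables and memberships.

The *splitting graph* of a conjunction has as vertices the occurrences of variables in its relational constraints. These are called *positions*. Two positions are *opposite* if they lie on different sides of the same constraint. There is an edge $p\to p'$ if some position $p''\ne p'$ opposite to $p$ carries the same variable as $p'$. Negation signs are ignored.

A *chain* is a directed cycle, possibly a loop. It is *benign* if

1. every constraint it visits has the form $R(x,t)$, with $x$ a single variable and $R$ length-preserving; and
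2. its positions are all on left sides or all on right sides.

A conjunction is *chain-free* if it has no chains, and *weakly chaining* if all its chains are benign. A formula has either property if every clause of its disjunctive normal form does.

**Theorem A** (main theorem of [1]). *Satisfiability of weakly chaining formulas is decidable.*

## 2. Previous proofs and what is new

The only previous proof of the full theorem that I know is in [1, §§5–8]. It has three stages.

1. Benign chains are encoded over a larger alphabet, and one proves that this creates no new chains.
2. Concatenation is eliminated by repeatedly splitting variables. Each split can lengthen other constraints. Termination is proved using a two-phase schedule, with separate invariants and a separate lexicographic measure for each phase.
3. The remaining transducers are synchronised and Parikh's theorem is applied.

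Later work treats the chain-free case.

- Blahoudek et al. [5] simplify its definition and handle word equations with regular constraints. Chen et al. [6] add lengths.
- Hague et al. [7] characterise chain-freeness by an ordering of the constraints and decide it by propagating regular languages. They allow transducers but not length constraints.
- Chocholatý et al. [8] allow transducers and lengths together, as well as more general negation. They still eliminate concatenation by alignment in the part of the formula that affects lengths, and their decision procedure is for chain-free formulas.

For the smaller straight-line fragment of Lin and Barceló [3], there are proofs that compile the constraints into one machine with a semilinear Parikh image. The machine is a streaming string transducer in [9] and an ordered multi-pushdown automaton in [10].

Our proof follows this last idea but uses only ordinary multi-tape automata. Let $X$ be a finite set containing the variables of $\Phi$. A **presentation** of $\Phi$ over $X$ consists of a rational relation $M$ on a tuple $\bar z$ of distinct auxiliary variables, and a term $\sigma(x)$ over $\bar z$ for each $x\in X$, such that

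$$
\Phi\iff\exists\bar z\,\Big(M(\bar z)\wedge\bigwedge_{x\in X}x=\sigma(x)\Big).
$$

The terms $\sigma(x)$ may repeat and share variables freely. Call a finite conjunction of unnegated relational constraints a *system*.

**Theorem B.** *Every weakly chaining system has a computable presentation over any finite set containing its variables.*

A description of this kind is also the end product of the procedures in [1, 8]. What is new is its direct construction by induction, which rests on two observations.

- A constraint that defines several fresh variables from an old term can be added to a presentation in one step, without splitting any old variable (Lemma 1).
- Benign chains can be added by the same step. In a terminal component of the splitting graph, the variables that form the chains occur in no other constraints (Lemma 2).

Several ingredients are borrowed. Cutting a run at intermediate states comes from [2, 3]. Joining automata along one tape is used in [1, 4]. Selecting a side whose variables occur only once appears in [1, 5, 7]. The observation that lengths are equal along a benign chain is from [1]. No result of these papers is assumed.

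## 3. The proof

We use the decidability of Presburger arithmetic and Parikh's theorem [11] for regular languages: the letter-count vectors of the words of a regular language form an effectively Presburger-definable set.

We also use two elementary closure properties of rational relations. They are closed under finite union. They are also closed under *joining along one tape*: if $M(\bar z)$ and $N(z_i,\bar w)$ are rational and the variables $\bar w$ are distinct and fresh, then their conjunction is rational. For the join, take the product automaton. The two factors move together when they read the same letter of $z_i$, and either moves alone on a transition that reads nothing from $z_i$. Any two runs that spell the same word on $z_i$ can be interleaved in this way.

All constructions below are effective.

### Adding a constraint

**Lemma 1.** *Suppose $\Phi$ has a presentation over $X$. Let $t$ be a term over $X$, let $\bar y=(y_1,\dots,y_k)$ be $k\ge0$ distinct variables outside $X$, and let $N$ be a $(1+k)$-tape automaton. Then $\Phi\wedge N(t,\bar y)$ has a presentation over $X\cup\{y_1,\dots,y_k\}$.*

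*Proof.* Let $(M,\sigma)$ present $\Phi$. Substituting $\sigma$ into $t$ gives a term $z_{i_1}\cdots z_{i_m}$, possibly with repetitions. We may assume $m\ge1$, by giving $M$ an extra tape that is always empty.

Write $N_{p,q}$ for $N$ with initial state $p$ and final state $q$. Take fresh $k$-tuples of variables $\bar w_1,\dots,\bar w_m$, and define

$$
M'(\bar z,\bar w_1,\dots,\bar w_m)\;:=\;\bigvee_{q_0,\dots,q_m}\Big(M(\bar z)\wedge\bigwedge_{j=1}^m N_{q_{j-1},q_j}(z_{i_j},\bar w_j)\Big),
$$

where the $q_j$ range over states of $N$, with $q_0$ initial and $q_m$ final. Each conjunct $N_{q_{j-1},q_j}(z_{i_j},\bar w_j)$ shares exactly one variable with the conjuncts before it. Hence $M'$ is rational, by joins and a union. Extend $\sigma$ by

$$
\sigma(y_l):=w_{1,l}\,w_{2,l}\cdots w_{m,l}\qquad(1\le l\le k).
$$

A run of $N$ that reads $z_{i_1}\cdots z_{i_m}$ on its first tape can be cut into $m$ consecutive runs, the $j$th reading $z_{i_j}$. Conversely, such runs concatenate when their endpoints match. So $N(z_{i_1}\cdots z_{i_m},\bar y)$ holds exactly when $\bar y$ is the componentwise concatenation of some $\bar w_1,\dots,\bar w_m$ that satisfy the displayed $N$-conjuncts for some such $q_0,\dots,q_m$. Thus $(M',\sigma)$ is the required presentation. ∎

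### Finding the constraints to add last

**Lemma 2.** *Every nonempty weakly chaining system $E$ has a nonempty subsystem $B$ such that*

$$
B\iff N(t,\bar y)\wedge u=\varepsilon ,
$$

*where $N$ is rational, $t$ and $u$ are terms over the variables of $B$, and $\bar y$ is a tuple of distinct variables of $B$ that occur neither in $t$ nor in $E\setminus B$.*

*Proof.* **Case 1: some side $y_1\cdots y_k$, possibly empty, contains only variables that occur exactly once in $E$.**

Let $B$ consist of that constraint. Swapping tapes if necessary, write it as $R(t,y_1\cdots y_k)$. Put $u:=\varepsilon$, and let $N(v,\bar y)$ be the relation $R(v,y_1\cdots y_k)$. An automaton for $N$ simulates $R$, taking the letters of the second tape from $y_1$, then from $y_2$, and so on, and guessing when to move on. If $k=0$, it uses only transitions that read nothing from the second tape.

**Case 2: every side contains a variable that occurs at least twice in $E$.**

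Then every position has a successor. Choose a strongly connected component $C$ of the splitting graph that no edge leaves. Every position of $C$ has a successor in $C$. Every edge inside $C$ lies on a chain, and this chain is benign. Therefore $C$ consists only of left positions or only of right positions, and the constraints that meet $C$ have the form

$$
R_i(x_i,t_i)\qquad(i\in I)
$$

with $R_i$ length-preserving. Let $B$ consist of these constraints, and let $\bar y$ list the variables $x_i$ without repetition.

For $i,j\in I$, write $i\rightsquigarrow j$ if $x_j$ occurs in $t_i$. An edge of $C$ from constraint $i$ to constraint $j$ gives $i\rightsquigarrow j$ if $C$ consists of left positions, and $j\rightsquigarrow i$ if it consists of right positions. In both cases,

$$
\text{for all } i,j\in I \text{ there is a nonempty }{\rightsquigarrow}\text{-path from } i \text{ to } j. \tag{$*$}
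$$

*The variables $\bar y$ do not occur outside $B$.* By $(*)$, each $x_j$ occurs on a right side of $B$ as well as on a left side. One of these two occurrences is opposite to a position $p\in C$. All other occurrences of $x_j$ in $E$ are successors of $p$, so they lie in $C$ and hence in $B$.

*$B$ has the required form.* By $(*)$ we can write each $t_i$ as $u_i\,x_{j(i)}\,v_i$ with $j(i)\in I$. Let $u$ be the concatenation of all the terms $u_iv_i$. In a solution of $B$ we have $|x_i|=|t_i|\ge|x_j|$ whenever $i\rightsquigarrow j$. By $(*)$ all the $x_i$ then have the same length, which forces $u=\varepsilon$. Conversely, $u=\varepsilon$ gives $t_i$ and $x_{j(i)}$ the same value. Hence

$$
B\iff\Big(\text{all }x_i\text{ have equal length}\ \wedge\ \bigwedge_{i\in I}R_i(x_i,x_{j(i)})\Big)\wedge u=\varepsilon .
$$

The bracket is a rational relation on $\bar y$: read one letter from every tape at each step, and run all the $R_i$ in parallel. Add an always empty first tape to obtain $N$, and put $t:=\varepsilon$. ∎

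For example, the system $x=zy\wedge y=xvw$ falls under Case 2, which rewrites it as $x=y\wedge zvw=\varepsilon$.

### Proof of Theorem B

Use induction on the number of constraints of $E$, for all $X$ simultaneously. The empty system is presented by the full relation, with one tape for each variable.

Otherwise take $B,N,t,\bar y,u$ from Lemma 2. Deleting constraints creates no chains, so $E\setminus B$ is weakly chaining. By induction it has a presentation over $X$ with the variables $\bar y$ removed. Apply Lemma 1 to add $N(t,\bar y)$. Apply it again, with $k=0$, to add $u\in\{\varepsilon\}$. The result presents $E$ over $X$. ∎

### Proof of Theorem A

Treat each clause of the disjunctive normal form separately. Remove negated memberships by complementation. Replace $\neg R(s,t)$ by $|s|\ne|t|\vee R^c(s,t)$, where $R^c$ is the complement of $R$ as an automaton over $\Sigma^2$, and distribute. In each resulting clause the constraint has disappeared or become another length-preserving constraint with the same sides. So these clauses are weakly chaining.

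Next write each membership $t\in L$ as the relational constraint $(L\times\{\varepsilon\})(t,\varepsilon)$. The new positions have no successors, and the edges between old positions are unchanged, so no chain is created.

Each clause is now $E\wedge\Lambda$, where $E$ is a weakly chaining system and $\Lambda$ is a Presburger condition on lengths. Compute a presentation $(M,\sigma)$ of $E$ over all variables of the clause.

View $M$ as an ordinary automaton whose letters are its labels. By Parikh's theorem, the vectors that count the labels of its accepting runs form an effectively Presburger-definable set. Each $|z_i|$ is the sum of the counts of the labels with nonempty $i$th component. Hence each $|x|=|\sigma(x)|$ is a linear function of the counts. Whether some count vector satisfies $\Lambda$ is therefore a Presburger sentence, and so is decidable. ∎

This completes the proof of the main theorem.

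## 4. The two intermediate theorems of [1]

This section is not needed for Theorem A. It recovers the two numbered theorems through which the original proof passes, the second in a stronger form.

**Corollary C** ([1, Theorem 1]). *Every weakly chaining formula can be transformed into an equisatisfiable chain-free formula.*

*Proof.* As in [1], we allow a larger alphabet. Replace each clause $E\wedge\Lambda$ above by

$$
w\in L_M\ \wedge\ \bigwedge_i\pi_i(z_i,w)\ \wedge\ \bigwedge_x x=\sigma(x)\ \wedge\ \Lambda .
$$

Here $L_M$ is the language of accepted label sequences of $M$, and $\pi_i$ relates the $i$th projection of a label sequence to that sequence. Order the positions in four groups: the left sides $x$, the left sides $z_i$, the occurrences of $w$, and the positions in the terms $\sigma(x)$. Every edge goes to a later group, so there is no chain. ∎

We now recall the *splitting step* of [1]. Assume that all sides are nonempty, replacing an empty side by a fresh variable constrained to be $\varepsilon$. The step chooses a constraint $R(xs,yt)$, where $x,y$ are variables and the terms $s,t$ are not both empty. It replaces the clause by a finite disjunction of branches.

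If $t$ is nonempty, there is a *left branch* for each state $q$ of $R$. It replaces the constraint by

$$
R'(x_1,y)\wedge R''(x_2s,t)
$$

and substitutes $x_1x_2$ for all other occurrences of $x$. Here $x_1,x_2$ are fresh, $R'$ is $R$ with final state $q$, and $R''$ is $R$ with initial state $q$. If $s$ is nonempty, there are symmetric *right branches*.

The step preserves satisfiability. Given an accepting run, cut it the first time it reaches the boundary between $x$ and $s$ or between $y$ and $t$, counting a boundary only if the term after it is nonempty. Conversely, the two runs of a branch concatenate.

Theorem 2 of [1] states that splitting terminates under a particular two-phase schedule. The schedule is unnecessary. The following proof makes precise the intuition given in [1, §6.2].

**Proposition D.** *On a chain-free formula, splitting steps applied in any order terminate with an equisatisfiable chain-free formula in which every side is a single variable.*

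*Proof.* A *ranking* of a clause assigns natural numbers to its sides so that the rank strictly drops along every edge. A clause with a ranking is chain-free. Each initial clause has a ranking: positions on the same side have the same successors, so we can rank a side by the length of a longest path starting in it.

Consider a left branch, the right branches being symmetric. Let each new side inherit the rank of the side it came from. Each new position descends from an old one, with $x_1$ and $x_2$ descending from the occurrence of $x$ they replace. Opposite positions descend from opposite positions. Distinct occurrences of one variable descend from distinct occurrences of one variable. So every new edge descends from an old edge, and we still have a ranking.

Now count the concatenation signs in the sides of each rank. The sign after $y$ disappears. Replacing $xs$ by $x_1$ and $x_2s$ changes no count. The substitution adds one sign at each other occurrence of $x$. These occurrences are successors of the position of $y$, so they have smaller rank. Thus the vector of counts, listed from the highest rank down, decreases lexicographically.

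Every path of successive branches is therefore finite. The branching is finite, so the procedure terminates by König's lemma. When no step applies, every side is a single variable. ∎
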